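\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\tensor}{\otimes}
\newcommand{\Ltensor}{\otimes^{\mathbf L}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Comod}{\operatorname{Comod}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

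\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\title{Rigidification and Morita theory for corings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every homotopy coherent algebra in spectra or in chain complexes has a strictly associative model. The corresponding statement for coalgebras is false: a strict coalgebra in symmetric spectra is automatically cocommutative. We prove that it is true for corings. Every homotopy coherent coring, together with its entire $\infty$-category of comodules, is modeled by a strict coring and its strict comodules. No finiteness, connectivity or conilpotence is assumed. The base algebra is replaced by a weakly equivalent one.

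We also determine which homotopy theories arise from strict corings: they are exactly the homological Bousfield localizations of module categories. Finally, we address the question of Berglund and Hess of when two corings are derived equivalent. Every such equivalence is induced by an equivalence of ordinary categories between suitable models. For differential graded corings over a field, it is given by a span of braided bimodules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Derived Morita theory for differential graded algebras and ring spectra was developed by Keller \cite{keller} and by Schwede and Shipley \cite{ss-stable}. Nothing is lost there by working with strictly associative algebras and strict modules, because these model all homotopy coherent ones. Berglund and Hess \cite{bh} took up the corresponding theory for a \emph{coring} $(A,C)$, that is, an algebra $A$ in a monoidal model category $\VV$ together with a coalgebra $C$ in $A$-bimodules. They asked when two model categories of strict comodules, $\VV_A^C$ and $\VV_B^D$, are derived equivalent, and they gave criteria for adjunctions that lift an adjunction between the module categories.

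For corings it is much less clear what the strict theory sees, and we begin with this.
\begin{quote}
\emph{Which homotopy theories, and which equivalences between them, come from strict corings?}
\end{quote}
The following three cases indicate what is at stake and what is known.

{\it Coalgebra spectra.}
P\'eroux and Shipley showed that every coalgebra in symmetric spectra is cocommutative \cite{peroux-shipley}. Strict coalgebras therefore fail to model $A_\infty$-coalgebras in spectra \cite{peroux-dk}. In chain complexes over a field, point-set models are available if one gives up strict coassociativity and works over a cofibrant operad \cite{pry}.

{\it Descent.}
Descent data for a map of ring spectra are homotopy coherent comodules over its descent coring. Even for a strict coring, such comodules need not be modeled by strict ones. Indeed, a quasi-isomorphism of dg coalgebras need not induce a derived equivalence \cite{positselski,pridham}. P\'eroux proved that connective comodules over a simply connected dg coalgebra over a field can be rigidified \cite{peroux-comod}.

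{\it Bousfield localization.}
Hess and Shipley identified the strict comodules over a suspension spectrum with a homological localization of parametrized spectra \cite{hess-shipley}. Pridham showed that the localization of the derived category of a dg category at a functor to \emph{finite-dimensional} complexes over a field is the derived category of a dg coalgebra \cite{pridham}.

We work in the two settings singled out in \cite{bh}. Thus $\VV$ is either the category $\Ch_R$ of unbounded chain complexes over a commutative ring $R$, or the category $\Sp^\Sigma$ of symmetric spectra. We write $\DD(A)$ and $\DD(A,C)$ for the $\infty$-categories obtained from $\VV_A$ and $\VV_A^C$ by inverting the maps that are weak equivalences in $\VV$. A \emph{linear} $\infty$-category is a presentable stable one, with an $R$-linear structure if $\VV=\Ch_R$. A \emph{linear} functor preserves colimits and this structure.

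\subsection*{Results}
A \emph{coherent $A$-coring} is an $A_\infty$-coalgebra $\Gamma$ in the $\infty$-category of $A$-bimodules. It has an $\infty$-category $\Comod_\Gamma$ of comodules. A strict coring $(E,C)$ is \emph{homotopy flat} if $-\tensor_E C$ preserves weak equivalences. In that case it has an underlying coherent coring, and its strict comodules give coherent comodules. Our main result (Theorem \ref{thm:rigid}) says that everything arises in this way.

\begin{theorem}[Rigidification] \label{thm:A}
Let $A$ be an algebra in $\VV$, and let $\Gamma$ be a coherent $A$-coring. There is a strict coring $(E,C)$ in $\VV$ such that
\begin{enumerate}
\item $E$ is weakly equivalent to $A$ as an algebra,
\item $C$ is homotopy flat, and its underlying coherent coring is $\Gamma$, and
\item the comparison functor $\DD(E,C)\to\Comod_\Gamma$ is an equivalence.
\end{enumerate}
\end{theorem}

In particular, every $A_\infty$-coalgebra in spectra is modeled, with all of its comodules, by a strict coring over a ring spectrum weakly equivalent to the sphere. By the theorem of P\'eroux and Shipley, one cannot in general take $E=A$.

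The same construction gives a counterpart for corings of the characterization of module categories by a compact generator (Theorem \ref{thm:recognition}).

\begin{theorem}[Recognition] \label{thm:B}
A linear $\infty$-category is equivalent to $\DD(A,C)$ for some coring $(A,C)$ in $\VV$ if and only if it is the Bousfield localization of a module category $\DD(B)$ at a homology theory $-\Ltensor_B X$.
\end{theorem}

This includes the $X$-local category for every spectrum $X$. It does not include every linear $\infty$-category (Example \ref{ex:non}).

Our third result concerns the question of Berglund and Hess, with no assumption that the equivalence is compatible with the forgetful functors (Theorems \ref{thm:strict morita} and \ref{thm:span}).

\begin{theorem}[Morita theory] \label{thm:C}
\leavevmode
\begin{enumerate}
\item Two coherent corings have linearly equivalent $\infty$-categories of comodules if and only if they have models as in Theorem \ref{thm:A} whose ordinary categories of comodules are equivalent, by a tensor functor that preserves and reflects weak equivalences.
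\item Two dg corings $(A_1,C_1)$ and $(A_2,C_2)$ over a field have linearly equivalent derived $\infty$-categories if and only if there are braided bimodules
$$(A_1,C_1)\longleftarrow (E,C)\longrightarrow (A_2,C_2)$$
that both induce Quillen equivalences.
\end{enumerate}
\end{theorem}

It is pointed out in \cite[\S3.2]{bh} that some adjunctions, such as those coming from twisting cochains, are not governed by a braided bimodule. Over a field, two braided bimodules always suffice to describe the derived functor.

The proofs rest on one observation. Let $Q$ be the cone on the unit of $\VV$, and let $\Lambda=\End(Q)$. Then $Q$, its dual $Q^\vee$, and $\Lambda$ are contractible, but the \emph{underived} tensor product $Q^\vee\tensor_\Lambda Q$ is weakly equivalent to the unit. One can therefore enlarge an algebra by a contractible block, which does not change its homotopy type, and store an arbitrary module category in that block. A bimodule of any size then becomes strictly dualizable, and classical descent theory applies to it.

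In chain complexes, the observation about $Q$ is a case of ordinary Morita theory, and phenomena of this kind are familiar from derived categories of the second kind \cite{positselski}. The corings we construct are comatrix corings in the sense of El Kaoutit and G\'omez-Torrecillas \cite{comatrix}, called canonical corings in \cite[\S3.4]{bh}. Their use to model a localization follows Pridham \cite{pridham}, whose theorem is the closest precursor of Theorem \ref{thm:B}. Ching and Riehl \cite{ching-riehl} model combinatorial model categories by coalgebras over cofibrant replacement comonads, but these comonads do not in general preserve colimits, so they are not given by corings.

We rigidify corings, their comodules, and functors between comodule categories. We do not claim that the $\infty$-category of all coherent corings is a localization of the category of strict ones. We prove Theorem \ref{thm:C}(2) only over a field.

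Section \ref{sec:cone} establishes the properties of the cone $Q$. In Section \ref{sec:corings} we attach a coring to a Morita context, compute its derived category, and give a criterion for it to be homotopy flat. The rigidification theorem is proved in Section \ref{sec:rigid}, and the applications to Morita theory in Section \ref{sec:morita}. Section \ref{sec:examples} gives examples. The standard facts that we use about cofibrant objects and linear $\infty$-categories are stated in two appendices.

\section{Morita contexts and the cone on the unit} \label{sec:cone}
In this section we show that the homotopy theory of modules over an algebra can be recovered from the ordinary category of modules over a contractible algebra. We first fix our conventions.

\begin{hypothesis} \label{hypo}
Throughout, $(\VV,\tensor,\one)$ is either $\Ch_R$, with the quasi-isomorphisms as weak equivalences, or the category $\Sp^\Sigma$ of symmetric spectra of simplicial sets, with the stable equivalences \cite{hss}. Unless we say otherwise, the words \emph{cofibrant} and \emph{fibrant} refer to the projective model structures on $\VV$ and on its categories of algebras and modules \cite{ss-algebras}.
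\end{hypothesis}

\begin{notation}
We write $\vee$ for the coproduct. The categories $\VV_A$ and $\VV_A^C$ consist of right modules and right comodules. A functor is \emph{homotopical} if it preserves weak equivalences. As in \cite{bh}, a \emph{tensor functor} is one that commutes coherently with tensoring by objects of $\VV$. Tensor products are underived unless they are marked with an $\mathbf L$.

If $e\colon\one\to E$ is an idempotent of an algebra and $N$ is an $E$-module, then $Ne$ denotes the corresponding retract of $N$. Formulas written with elements abbreviate identities between composites of structure maps and symmetries.
\end{notation}

\subsection{Morita contexts}

\begin{definition}
A \emph{context} is a $\VV$-category $\cS$ with two objects $a$ and $b$. We write $\cS_{xy}$ for the object of morphisms from $y$ to $x$, so that composition is a map $\cS_{xy}\tensor\cS_{yz}\to\cS_{xz}$. A \emph{right $\cS$-module} is a pair $N=(N_a,N_b)$ with unital and associative actions $N_x\tensor\cS_{xy}\to N_y$. The representable modules $h_a$ and $h_b$ are given by $(h_x)_y=\cS_{xy}$.
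\end{definition}

For instance, an algebra $S$ with two idempotents $e$ and $f$ determines the context of \emph{corners} $\cS_{aa}=eSe$, $\cS_{ab}=eSf$, $\cS_{ba}=fSe$ and $\cS_{bb}=fSf$.

\begin{definition}
Let $Q$ be the cone on $\one$. In $\Ch_R$, it is $R[x]/(x^2)$ with $|x|=1$ and $dx=1$. In $\Sp^\Sigma$, it is the suspension spectrum of $\Delta^1$, pointed at the vertex $0$. The \emph{cone context} $\cQ$ is the full $\VV$-subcategory of $\VV$ on the objects $a=\one$ and $b=Q$. Thus
$$\cQ_{aa}=\one,\qquad \cQ_{ba}=Q,\qquad \cQ_{ab}=Q^\vee=\Map(Q,\one),\qquad \cQ_{bb}=\Lambda=\Map(Q,Q).$$
We put $W=Q^\vee\tensor_\Lambda Q$ and let $\ve\colon W\to\one$ be the evaluation map.
\end{definition}

The object $Q$ is itself an algebra. In the spectral case the product is induced by $\min\colon\Delta^1\wedge\Delta^1\to\Delta^1$. Hence the unit of $\Lambda$ extends over the cone, $\one\to Q\to\Lambda$. In other words, the identity of $b$ is null-homotopic, and every $\Lambda$-module is contractible as an object of $\VV$.

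Associativity of composition in $\cQ$ gives
\begin{equation} \label{eq:assoc}
(q\phi)q'=q\,\ve(\phi\tensor q'),\qquad \phi(q\phi')=\ve(\phi\tensor q)\,\phi'
\end{equation}
for $q,q'$ in $Q$ and $\phi,\phi'$ in $Q^\vee$, where $q\phi$ lies in $\Lambda$. Moving $q\phi'$ across the tensor product over $\Lambda$, we obtain
\begin{equation} \label{eq:morita}
\ve\tensor 1=1\tensor\ve\colon W\tensor W\longrightarrow W.
\end{equation}

\subsection{A contractible algebra that remembers the unit}

\begin{proposition} \label{prop:cone}
The map $\ve\colon W\to\one$ is a weak equivalence.
\end{proposition}

\begin{proof}
In $\Ch_R$, the graded module $Q$ is free of rank two and $\Lambda$ is its matrix algebra, so $\ve$ is an isomorphism.

Let $\VV=\Sp^\Sigma$, and write $\sigma\colon S^1\wedge W_n\to W_{1+n}$ for the structure maps. The quotient map $p\colon\Delta^1\to S^1$ is a vertex of $Q^\vee_1=\Map_*(\Delta^1,S^1)$. Pairing it with $Q_0=\Delta^1$ gives a map $\Delta^1\to W_1$ whose composite with $\ve_1$ is $p$. Hence $\ve_1\colon W_1\to S^1$ is surjective. Since $\ve_{1+n}\circ\sigma=1\wedge\ve_n$, the map $\ve_n\colon W_n\to S^n$ is surjective for every $n\geq 1$.

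Restrict \eqref{eq:morita} to $W_1\wedge W_n$. It says that
$$\sigma\big(\ve_1(v)\wedge w\big)=\rho\big(v\wedge\ve_n(w)\big)$$
for simplices $v$ of $W_1$ and $w$ of $W_n$ of the same dimension, where $\rho\colon W_1\wedge S^n\to W_{1+n}$ is the right action of the sphere. As $\ve_1$ is surjective, $\sigma(s\wedge w)$ depends only on $s$ and $\ve_n(w)$. For $n\geq 1$ we therefore have a factorization
$$\sigma\colon S^1\wedge W_n\xrightarrow{\ 1\wedge\ve_n\ }S^{1+n}\xrightarrow{\ \theta\ }W_{1+n},$$
and $\ve_{1+n}\circ\theta$ is the identity because $1\wedge\ve_n$ is surjective.

Consider the map
$$\operatorname{colim}_n\pi_{n+k}(W_n)\longrightarrow\operatorname{colim}_n\pi_{n+k}(S^n)$$
induced by $\ve$. It is surjective because of the sections $\theta$. It is injective because, by the factorization, a class killed by $\ve_n$ vanishes in the next term of the colimit. A map that induces isomorphisms on these groups is a stable equivalence \cite[Theorem 3.1.11]{hss}.
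\end{proof}

\begin{notation}
For an algebra $B$, we put $B'=\Lambda\tensor B$. For a right $B'$-module $M$, we write $\overline M=M\tensor_\Lambda Q$. This is a right $B$-module.
\end{notation}

\begin{proposition} \label{prop:bar}
Let $B$ be an algebra that is cofibrant in $\VV$. Let $\cW$ be a class of morphisms in $\VV_B$ that contains the weak equivalences and has the $2$-out-of-$3$ property. Let $\cW'$ be its preimage under $M\mapsto\overline M$. Then this functor induces an equivalence of $\infty$-categories
$$\VV_{B'}[\cW'^{-1}]\xrightarrow{\ \simeq\ }\VV_B[\cW^{-1}].$$
\end{proposition}

\begin{proof}
Let $K^c\to K$ be a functorial cofibrant replacement in $\VV_B$. Define $J\colon\VV_B\to\VV_{B'}$ by $J(K)=K^c\tensor Q^\vee$. There is a natural map
$$u_K\colon\overline{J(K)}=K^c\tensor W\xrightarrow{\ 1\tensor\ve\ }K^c\longrightarrow K.$$
It is a weak equivalence by Proposition \ref{prop:cone}, since $K^c$ is cofibrant in $\VV$. By $2$-out-of-$3$, the functor $J$ takes $\cW$ to $\cW'$.

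Composition $Q\tensor Q^\vee\to\Lambda$ gives a natural map
$$v_M\colon J(\overline M)\longrightarrow M\tensor_\Lambda Q\tensor Q^\vee\longrightarrow M.$$
The first identity in \eqref{eq:assoc} shows that $\overline{v_M}=u_{\overline M}$, so $v_M$ lies in $\cW'$. The two functors therefore induce inverse equivalences.
\end{proof}

\section{Corings associated to Morita contexts} \label{sec:corings}
We now turn a context into a strict coring. We describe in turn its base algebra, its comodules, and the homotopical behavior of its comonad.

\begin{definition}
An \emph{admissible pair} $(B,\cS)$ consists of a context $\cS$ and a morphism of algebras $B\to\cS_{bb}$ such that
\begin{itemize}
\item $B$ and $\cS_{ab}$ are cofibrant in $\VV$,
\item $\cS_{ba}$ is cofibrant as a left $B$-module, and
\item $B\to\cS_{bb}$ is a cofibration of left $B$-modules.
\end{itemize}
\end{definition}

We fix an admissible pair $(B,\cS)$ for the rest of the section.

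\subsection{The base algebra}
Let $\cE$ be the context with $\cE_{xy}=\cQ_{xy}\tensor\cS_{xy}$ and factorwise composition. Let $h_a$ and $h_b$ be its representable modules, and put
$$E=\End_{\cE}(h_a\vee h_b).$$
Let $e$ and $f$ be the idempotents of $E$ that project onto $h_a$ and $h_b$. By the Yoneda lemma, the context of corners of $E$ is $\cE$:
$$
\begin{pmatrix} eEe & eEf\\ fEe & fEf\end{pmatrix}
=
\begin{pmatrix} \cS_{aa} & Q^\vee\tensor\cS_{ab}\\ Q\tensor\cS_{ba} & \Lambda\tensor\cS_{bb}\end{pmatrix}.
$$
When $\VV=\Ch_R$, the algebra $E$ is this matrix algebra.

\begin{proposition} \label{prop:base}
For every $E$-module $N$, the inclusion $Ne\to N$ is a weak equivalence in $\VV$. The algebras $E$ and $\cS_{aa}$ are weakly equivalent, and the resulting equivalence $\DD(E)\simeq\DD(\cS_{aa})$ is induced by $N\mapsto Ne$.
\end{proposition}

\begin{proof}
The identity of $h_b$ is null-homotopic, because the unit of $\Lambda$ is. Together with the constant homotopy on $h_a$, this gives a homotopy between $e$ and the unit of $E$. Multiplication by $e$ is therefore homotopic to the identity on every left or right $E$-module. Thus $Ne\to N$ and $eEe\to E$ are homotopy equivalences.

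The projection and the inclusion of the diagonal endomorphisms are morphisms of algebras
$$\cS_{aa}\longleftarrow\cE_{aa}\times\cE_{bb}\longrightarrow E.$$
Since $\cE_{bb}$ is contractible and $eEe\to E$ is a weak equivalence, both are weak equivalences. The inclusion $Ne\to N$ is linear over the middle algebra, which acts on $Ne$ through the projection. This proves the last assertion.
\end{proof}

\subsection{The coring and its comodules}
The morphism $B'=\Lambda\tensor B\to fEf$ makes $fE$ a $B'$-$E$-bimodule. As a right $E$-module it is a retract of $E$, so it is strictly dualizable, with dual $Ef$.

\begin{definition}
The \emph{coring associated to} $(B,\cS)$ is $(E,C)$, where
$$C=Ef\tensor_{B'}fE,$$
with comultiplication $x\tensor y\mapsto(x\tensor f)\tensor(f\tensor y)$ and counit $x\tensor y\mapsto xy$.
\end{definition}

Equivalently, $-\tensor_EC$ is the comonad of the adjunction
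$$\xymatrix{\VV_{B'}\ar@<1ex>[rrr]^-{F=-\tensor_{B'}fE} &&& \VV_E.\ar@<1ex>[lll]^-{N\mapsto Nf}}$$
To identify the comodules we need a point-set property of cofibrations.

\begin{lemma} \label{lem:flat}
If $B\to K$ is a cofibration of left $B$-modules, then $-\tensor_BK\colon\VV_B\to\VV$ preserves equalizers and reflects isomorphisms.
\end{lemma}

\begin{proof}
For a chain complex $M$, let $|M|$ be the family of its $R$-modules $M_n$. For a symmetric spectrum $M$, let $|M|$ be the family of pointed sets $(M_n)_q$, indexed by level and simplicial degree. The functor $|-|$ preserves limits and colimits and reflects isomorphisms.

Let $I\to J$ be one of the standard generating cofibrations of $\VV$. There is a decomposition
$$|M\tensor J|\cong|M\tensor I|\vee Z(M),$$
natural in $M$, in which each member of the family $Z(M)$ is a coproduct of members of $|M|$. For chain complexes this holds because $I\to J$ is the inclusion of a free summand of a free graded module, with free complement. For spectra, $I\to J$ is $F_n(\partial\Delta^m_+)\to F_n(\Delta^m_+)$, where $F_n$ is the free symmetric spectrum functor in level $n$. The claim then follows from the formula
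$$(M\wedge F_nL)_k=(\Sigma_k)_+\wedge_{\Sigma_{k-n}}M_{k-n}\wedge L,$$
in which the right-hand side is a point if $k<n$.

Suppose that $B\to K$ is a relative cell complex. Induction over the cells gives a natural decomposition $|M\tensor_BK|\cong|M|\vee Z'(M)$ with $Z'$ of the same form. Direct sums of modules and wedges of pointed sets commute with equalizers. Hence $M\mapsto|M\tensor_BK|$ preserves equalizers, and $|M|\to|M\tensor_BK|$ has a natural retraction. Both properties pass to retracts under $B$, so they hold for every cofibration. The second property implies that isomorphisms are reflected.
\end{proof}

\begin{proposition} \label{prop:descent}
The comparison functor $\VV_{B'}\to\VV_E^C$, $M\mapsto M\tensor_{B'}fE$, is an equivalence of categories.
\end{proposition}

\begin{proof}
We verify the conditions of Beck's theorem. Write $F=F_2F_1$, where
$$F_1(M)=M\tensor_{B'}fEf\cong M\tensor_B\cS_{bb},\qquad F_2=-\tensor_{fEf}fE.$$
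By Lemma \ref{lem:flat}, $F_1$ preserves equalizers and reflects isomorphisms. Since $F(M)f\cong F_1(M)$, the functor $F$ reflects isomorphisms.

Let $g,h$ be parallel morphisms in $\VV_{B'}$ such that $Fg,Fh$ have a split equalizer. Applying $N\mapsto Nf$, we see that $F_1g,F_1h$ have a split equalizer in $\VV_{fEf}$. Thus $F_1$ takes the equalizer of $g,h$ to a split equalizer, and $F_2$ preserves the latter.
\end{proof}

\begin{theorem} \label{thm:derived}
Let $\cW$ be the class of morphisms in $\VV_B$ that $-\tensor_B\cS_{ba}$ takes to weak equivalences. Identify $\VV_E^C$ with $\VV_{B'}$. A morphism $g$ is a weak equivalence of comodules if and only if $\overline g$ lies in $\cW$. The functor $M\mapsto\overline M$ induces the top equivalence in a commutative square of linear functors
$$\xymatrix{
\DD(E,C)\ar[rr]^-{\simeq}\ar[d]_-{\mathrm{forget}} && \VV_B[\cW^{-1}]\ar[d]^-{-\tensor_B\cS_{ba}}\\
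\DD(E)\ar[rr]^-{\simeq}_-{N\mapsto Ne} && \DD(\cS_{aa}).}$$
\end{theorem}

\begin{proof}
There is a natural isomorphism of $\cS_{aa}$-modules
\begin{equation} \label{eq:underlying}
(M\tensor_{B'}fE)e\cong M\tensor_{\Lambda\tensor B}(Q\tensor\cS_{ba})\cong\overline M\tensor_B\cS_{ba}.
\end{equation}
Together with Proposition \ref{prop:base}, this identifies the weak equivalences and shows that the square commutes. Since $\cS_{ba}$ is cofibrant over $B$, the class $\cW$ contains the weak equivalences. Proposition \ref{prop:bar} shows that the top arrow is an equivalence. All four arrows are induced by tensor functors, and \eqref{eq:underlying} is compatible with tensors, so the square is linear.
\end{proof}

\begin{remark} \label{rem:flat}
If $\VV=\Ch_R$, then $fE=(Q\tensor\cS_{ba})\oplus(\Lambda\tensor\cS_{bb})$ is projective as a graded left $B'$-module. Hence $-\tensor_EC$ is exact, and $(E,C)$ is a flat coring in the sense of \cite[\S3.3]{bh}.
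\end{remark}

\subsection{Homotopy flatness}
The module $N\tensor_EC$ is built from the contractible part $Nf$ of $N$, whereas weak equivalences only see $Ne$. The next criterion ensures that $Ne$ controls enough of $Nf$.

\begin{proposition} \label{prop:hflat}
Suppose that the composition map
\begin{equation} \label{eq:criterion}
\cS_{ba}\Ltensor_{\cS_{aa}}\cS_{ab}\longrightarrow\cS_{bb}
\end{equation}
becomes an equivalence after applying $-\Ltensor_B\cS_{ba}$. Then $(E,C)$ is homotopy flat.
\end{proposition}

\begin{proof}
Define a context $\cT$ by $\cT_{ab}=W\tensor\cS_{ab}$ and $\cT_{xy}=\cS_{xy}$ otherwise. To compose $\cT_{ab}$ with $\cT_{ba}$, in either order, apply $\ve$ and then compose in $\cS$. The other compositions are those of $\cS$. The only associativity law that is not immediate is the one on $\cT_{ab}\tensor\cT_{ba}\tensor\cT_{ab}$, and it is \eqref{eq:morita}. Since $\cS_{ab}$ is cofibrant, Proposition \ref{prop:cone} shows that the functor $\cT\to\cS$ induced by $\ve$ is a weak equivalence on all morphism objects.

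Let $N$ be an $E$-module. We make the pair $(Ne,\overline{Nf})$ into a right $\cT$-module, naturally in $N$. The algebras $\cS_{aa}$ and $\cS_{bb}$ act as given. For $x$ in $\cS_{ba}$ and $y$ in $\cS_{ab}$, put
\begin{align*}
(m\tensor q)\cdot x&=m\,(q\tensor x), && m\tensor q\text{ in }Nf\tensor_\Lambda Q,\\
n\cdot(\phi\tensor q'\tensor y)&=n\,(\phi\tensor y)\tensor q', && n\text{ in }Ne.
\end{align*}
Both formulas are compatible with the actions of $\Lambda$, $\cS_{aa}$ and $\cS_{bb}$. The two remaining associativity laws are
\begin{align*}
\big(n\cdot(\phi\tensor q'\tensor y)\big)\cdot x&=\ve(\phi\tensor q')\;n\,(yx),\\
\big((m\tensor q)\cdot x\big)\cdot(\phi\tensor q'\tensor y)&=m\,(xy)\tensor(q\phi)q'=\ve(\phi\tensor q')\;m\,(xy)\tensor q,
\end{align*}
where the last equality is \eqref{eq:assoc}.

For any right $\cT$-module $K$, the action gives a natural map
$$\alpha_K\colon K_a\Ltensor_{\cT_{aa}}\cT_{ab}\Ltensor_B\cS_{ba}\longrightarrow K_b\Ltensor_B\cS_{ba}.$$
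Both sides are exact and preserve coproducts as functors on the derived category of $\cT$-modules, which is generated by the two representable modules. For the module represented by $a$, the map $\alpha_K$ is clearly an equivalence. For the module represented by $b$, the weak equivalence $\cT\to\cS$ identifies $\alpha_K$ with the map in our hypothesis. Hence $\alpha_K$ is an equivalence for all $K$.

Now let $N\to N'$ be a weak equivalence of $E$-modules. Then $Ne\to N'e$ is a weak equivalence. By the naturality of $\alpha$ and the cofibrancy of $\cS_{ba}$ over $B$, so is
$$\overline{Nf}\tensor_B\cS_{ba}\longrightarrow\overline{N'f}\tensor_B\cS_{ba}.$$
By \eqref{eq:underlying}, this is the map $(N\tensor_EC)e\to(N'\tensor_EC)e$. Proposition \ref{prop:base} completes the proof.
\end{proof}

\section{Rigidification of corings} \label{sec:rigid}
In this section we show that every conservative linear functor to a module category is the forgetful functor of a strict coring. We then apply this to categories of coherent comodules.

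\subsection{Realizing a forgetful functor}

\begin{definition}
A \emph{presentation} of a linear $\infty$-category $\CC$ is a linear functor $L\colon\DD(B)\to\CC$ with fully faithful right adjoint, where $B$ is a cofibrant algebra.
\end{definition}

Every linear $\infty$-category has a presentation (Lemma \ref{lem:presentation}). A presentation exhibits $\CC$ as the localization of $\DD(B)$ at the morphisms inverted by $L$.

\begin{theorem} \label{thm:realization}
Let $U\colon\CC\to\DD(A)$ be a conservative linear functor, and let $L\colon\DD(B)\to\CC$ be a presentation. There is an admissible pair $(B,\cS)$ whose associated coring $(E,C)$ has the following properties.
\begin{enumerate}
\item The algebras $E$ and $A$ are weakly equivalent.
\item The weak equivalences in $\VV_E^C\simeq\VV_{B'}$ are the morphisms inverted by $M\mapsto L(\overline M)$. This functor induces a linear equivalence $\DD(E,C)\simeq\CC$ that identifies the forgetful functor with $U$.
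\item The coring is homotopy flat if and only if the right adjoint $G$ of $U$ preserves colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
We may replace $A$ by a fibrant and cofibrant algebra. Choose a fibrant and cofibrant $B$-$A$-bimodule $X$ with $UL\simeq-\Ltensor_BX$. Both $A$ and $X$ are then fibrant and cofibrant as right $A$-modules.

Regard $A\vee B$ as a nonunital algebra in which products between the two summands are zero. Let $S_0=\one\vee A\vee B$ be the algebra obtained by adjoining a unit. It is cofibrant in $\VV$, and the units of $A$ and $B$ define idempotents $e_0$ and $f_0$ in it. The left actions of $A$ on $A$ and of $B$ on $X$ define a morphism $S_0\to\End_A(A\vee X)$. Factor it as
$$S_0\longrightarrow S\xrightarrow{\ \sim\ }\End_A(A\vee X),$$
where the first map is a relative cell complex of algebras and the second is a weak equivalence. Let $\cS$ be the context of corners of $S$ with respect to $e_0$ and $f_0$.

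We check that $(B,\cS)$ is admissible. By Proposition \ref{prop:cofibrant}(3), the map $S_0\to S$ is a cofibration of left $S_0$-modules. In particular $S$ is cofibrant in $\VV$, and so is its retract $\cS_{ab}$. Multiplication by $f_0$ is a morphism of algebras $S_0\to f_0S_0=B$. Extending scalars along it shows that $B\to f_0S$ is a cofibration of left $B$-modules. The map $B\to\cS_{bb}$ is a retract of this cofibration, and $\cS_{ba}$ is a retract of the cofibrant module $f_0S$.

A retract of a weak equivalence is a weak equivalence. We thus have weak equivalences
\begin{equation} \label{eq:corners}
\cS_{aa}\to A,\qquad \cS_{ba}\to X,\qquad \cS_{ab}\to\Map_A(X,A),\qquad \cS_{bb}\to\Map_A(X,X),
\end{equation}
compatible with composition and with the actions of $A$ and $B$. Assertion (1) now follows from Proposition \ref{prop:base}.

By \eqref{eq:corners}, the functor $-\tensor_B\cS_{ba}$ induces $UL$. Since $U$ is conservative, the class $\cW$ of Theorem \ref{thm:derived} consists of the morphisms inverted by $L$. Hence $L$ induces an equivalence $\VV_B[\cW^{-1}]\simeq\CC$, and (2) follows from that theorem.

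For (3), suppose first that $G$ preserves colimits. The right adjoint of $UL$ is $\mathbf R\!\Map_A(X,-)$. Since the right adjoint of $L$ is fully faithful, we have
$$UG(Y)\simeq\mathbf R\!\Map_A(X,Y)\Ltensor_BX$$
for $Y$ in $\DD(A)$. The target of the natural map
$$Y\Ltensor_A\mathbf R\!\Map_A(X,A)\Ltensor_BX\longrightarrow\mathbf R\!\Map_A(X,Y)\Ltensor_BX$$
therefore preserves colimits in $Y$, as does the source. The map is an equivalence for $Y=A$, so it is an equivalence for all $Y$. By \eqref{eq:corners}, the case $Y=X$ is the hypothesis of Proposition \ref{prop:hflat}. Hence $(E,C)$ is homotopy flat.

Conversely, if $(E,C)$ is homotopy flat, then the forgetful functor and the cofree functor $-\tensor_EC$ are both homotopical, so they induce an adjunction between $\DD(E,C)$ and $\DD(E)$. Thus $G$ is induced by $-\tensor_EC$. It is exact and preserves coproducts, so it preserves colimits.
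\end{proof}

\subsection{The rigidification theorem}
Coherent $A$-corings are the same as linear comonads on $\DD(A)$; see Appendix \ref{app:linear}. If $(E,C)$ is homotopy flat, then the comonad $-\tensor_EC$ passes to the localization $\DD(E)$. This is its \emph{underlying coherent coring}. It is the comonad of the induced adjunction between $\DD(E,C)$ and $\DD(E)$. The functor from strict to coherent comodules is the comparison functor of that adjunction.

\begin{theorem} \label{thm:rigid}
For every coherent $A$-coring $\Gamma$, there is a homotopy flat coring $(E,C)$, with $E$ weakly equivalent to $A$, whose underlying coherent coring is $\Gamma$ and whose comparison functor $\DD(E,C)\to\Comod_\Gamma$ is an equivalence. If $\VV=\Ch_R$, then $(E,C)$ can also be taken to be flat.
\end{theorem}

\begin{proof}
The forgetful functor $U\colon\Comod_\Gamma\to\DD(A)$ is linear and conservative. Its right adjoint $G$ satisfies $UG=-\Ltensor_A\Gamma$. This functor preserves colimits, and $U$ reflects them, so $G$ preserves colimits.

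Theorem \ref{thm:realization} provides a homotopy flat coring $(E,C)$ whose forgetful functor is linearly equivalent to $U$. A left adjoint determines its comonad and its comparison functor. For $U$, these are $\Gamma$ and the identity of $\Comod_\Gamma$. The last assertion is Remark \ref{rem:flat}.
\end{proof}

\section{Homotopical Morita theory} \label{sec:morita}
We can now describe the derived categories of corings, and the functors and equivalences between them. The model structures on comodules in this section are those used in \cite{bh}, with the underlying monomorphisms as cofibrations; see Appendix \ref{app:linear}.

\subsection{Recognizing comodule categories}

\begin{theorem} \label{thm:recognition}
The following are equivalent for a linear $\infty$-category $\CC$.
\begin{enumerate}
\item There is a coring $(A,C)$ in $\VV$ with $\CC\simeq\DD(A,C)$.
\item There is such a coring with $A$ weakly equivalent to $\one$.
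\item There is a conservative linear functor $\CC\to\DD(\one)$.
\item There are an algebra $B$ and a left $B$-module $X$ such that $\CC$ is the localization of $\DD(B)$ at the morphisms inverted by $-\Ltensor_BX$.
\end{enumerate}
Moreover, $\CC$ is the derived category of a homotopy flat coring if and only if it admits a conservative linear functor to some $\DD(A)$ whose right adjoint preserves colimits.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). The forgetful functor shows that (1) implies (3), and Theorem \ref{thm:realization} shows that (3) implies (2).

Given a functor $U$ as in (3) and a presentation $L$, write $UL\simeq-\Ltensor_BX$. This functor inverts the same morphisms as $L$, which gives (4). Given (4), the functor $-\Ltensor_BX$ descends to a conservative linear functor on $\CC$, which gives (3).

In the last assertion, sufficiency is Theorem \ref{thm:realization}(3). Necessity is the final paragraph of the proof of that theorem, which applies to any homotopy flat coring.
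\end{proof}

\subsection{Strict functors and strict equivalences}
We call a coring produced by Theorem \ref{thm:realization} a \emph{cone model} of the pair $(\CC,U)$. The next theorem applies to the comodule categories of coherent corings, and also to the derived categories of arbitrary strict corings.

\begin{theorem} \label{thm:strict morita}
For $i=1,2$, let $U_i\colon\CC_i\to\DD(A_i)$ be a conservative linear functor. Let $\Phi\colon\CC_1\to\CC_2$ be any linear functor.
\begin{enumerate}
\item For all cone models $(E_i,C_i)$ of $(\CC_i,U_i)$, the functor $\Phi$ is induced by a homotopical tensor functor $\VV_{E_1}^{C_1}\to\VV_{E_2}^{C_2}$ that has a right adjoint.
\item If $\Phi$ is an equivalence, then the cone models can be chosen so that this functor is an equivalence of categories that preserves and reflects weak equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L_i\colon\DD(B_i)\to\CC_i$ be the presentations used for the models. The object $\Phi L_1(B_1)$ is a left $B_1$-module in $\CC_2$. Apply the right adjoint of $L_2$ to it, and represent the result by a cofibrant $B_1$-$B_2$-bimodule $Y$. Then $L_2(Y)\simeq\Phi L_1(B_1)$ as left $B_1$-modules, and therefore
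$$L_2(-\Ltensor_{B_1}Y)\simeq\Phi L_1.$$

Consider the left adjoint $-\tensor_{B_1}Y\colon\VV_{B_1'}\to\VV_{B_2'}$. We have
$$\overline{M\tensor_{B_1}Y}\cong\overline M\tensor_{B_1}Y,$$
and the right-hand side computes the derived tensor product because $Y$ is cofibrant over $B_1$. By Theorem \ref{thm:realization}(2), this functor preserves weak equivalences of comodules and induces $\Phi$.

If $\Phi$ is an equivalence, take $B_2=B_1$ and $L_2=\Phi L_1$. Both comodule categories are then equivalent to $\VV_{B_1'}$, with the same weak equivalences, and the identity of $\VV_{B_1'}$ induces $\Phi$.
\end{proof}

This proves the ``only if'' direction of Theorem \ref{thm:C}(1). The other direction follows by inverting the weak equivalences.

\subsection{Spans of braided bimodules}
Recall from \cite[\S3.2]{bh} that a braided bimodule $(Z,T)\colon(E,C)\to(A,D)$ is an $E$-$A$-bimodule $Z$ with a bimodule map $T\colon C\tensor_EZ\to Z\tensor_AD$ such that
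$$(1\tensor\Delta_D)T=(T\tensor 1)(1\tensor T)(\Delta_C\tensor 1),\qquad (1\tensor\epsilon_D)T=\epsilon_C\tensor 1.$$
It induces a left adjoint $T_*\colon\VV_E^C\to\VV_A^D$, which sends $(N,\delta)$ to $N\tensor_EZ$ with the coaction $(1\tensor T)(\delta\tensor 1)$. Over a field, braided bimodules let us compare two given corings directly.

\begin{theorem} \label{thm:span}
Let $\VV=\Ch_\kk$ for a field $\kk$. Let $(A_1,C_1)$ and $(A_2,C_2)$ be corings, and let $\Phi\colon\DD(A_1,C_1)\to\DD(A_2,C_2)$ be a linear functor. There are a flat coring $(E,C)$ and braided bimodules
$$(A_1,C_1)\xleftarrow{\ (Z_1,T_1)\ }(E,C)\xrightarrow{\ (Z_2,T_2)\ }(A_2,C_2)$$
such that $(T_1)_*$ is a left Quillen equivalence, $(T_2)_*$ is a left Quillen functor, and $(T_2)_*\simeq\Phi\circ(T_1)_*$ on derived categories. In particular, $\Phi$ is an equivalence if and only if $(T_2)_*$ is a Quillen equivalence.
\end{theorem}

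\begin{proof}
Choose a presentation $L_1\colon\DD(B)\to\DD(A_1,C_1)$, and put $L_2=\Phi L_1$. Represent $L_i(B)$ by a fibrant comodule. Since $\VV_{A_i}^{C_i}$ is a $\VV$-model category in which every object is cofibrant, the strict endomorphism algebra of this comodule is its derived endomorphism algebra. As $B$ is cofibrant, its action on $L_i(B)$ is represented by a strict action.

Let $X_i$ be the bar resolution of this left $B$-module. It is a right $C_i$-comodule with a commuting left $B$-action, and it is cofibrant over $B$ because $\kk$ is a field. The functor $-\tensor_BX_i\colon\VV_B\to\VV_{A_i}^{C_i}$ is homotopical and induces $L_i$.

Let $(E,C)$ be the coring associated to the admissible pair given by
$$\cS_{aa}=A_1\times A_2,\qquad \cS_{ba}=X_1\oplus X_2,\qquad \cS_{ab}=0,\qquad \cS_{bb}=B.$$
It is flat by Remark \ref{rem:flat}. Here $Ef=B'$, so $C$ is the two-sided ideal $fE$ of $E$. Its counit is the inclusion, and its comultiplication is $z\mapsto f\tensor z$.

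Write $e=e_1+e_2$, where $e_i$ is the unit of $A_i$, and put $Z_i=Ee_i$. Then $C\tensor_EZ_i=fEe_i=Q\tensor X_i$. Define $T_i$ to be the composite
$$Q\tensor X_i\xrightarrow{\ 1\tensor\delta\ }(Q\tensor X_i)\tensor_{A_i}C_i\longrightarrow Z_i\tensor_{A_i}C_i,$$
where the second map is induced by $fEe_i\subseteq Ee_i$. It is a bimodule map, because $E$ acts on $fEe_i$ through $B'$, whose action commutes with the coaction $\delta$. The two axioms for a braided bimodule reduce to the coassociativity and counitality of $\delta$.

On underlying modules, $(T_i)_*$ is $N\mapsto Ne_i$. It preserves monomorphisms and quasi-isomorphisms, so it is a left Quillen functor. Under the equivalence $\VV_E^C\simeq\VV_{B'}$, it sends $M$ to the comodule $\overline M\tensor_BX_i$, which represents $L_i(\overline M)$. Hence $(T_2)_*\simeq\Phi\circ(T_1)_*$.

Finally, the class $\cW$ of Theorem \ref{thm:derived} consists of the morphisms inverted by both $L_1$ and $\Phi L_1$, that is, of those inverted by $L_1$. That theorem now shows that $(T_1)_*$ induces an equivalence of derived categories.
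\end{proof}

Theorem \ref{thm:C}(2) follows, since a Quillen equivalence governed by a braided bimodule is a tensor functor and so induces a linear equivalence.

\section{Examples} \label{sec:examples}
We return to the three cases from the introduction, and then give two examples that show the limits of the theory.

\begin{example}[Coalgebra spectra]
The coalgebra dual to the ring spectrum of $2\times 2$ matrices over the sphere is not cocommutative, so by \cite{peroux-shipley} no strict coalgebra models it. Theorem \ref{thm:rigid} models it by a coring over a ring spectrum weakly equivalent to the sphere. Likewise, for any space $Y$, it gives a strict model for all coherent comodules over $\Sigma^\infty_+Y$, including the unbounded ones, with no condition on $\pi_1Y$.
\end{example}

\begin{example}[Descent]
Theorem \ref{thm:rigid} applies to the descent coring of any map of ring spectra. It gives a model category of strict comodules that presents the $\infty$-category of descent data, whether or not descent is effective.

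More generally, let $\CC=\lim_i\DD(A_i)$ be the limit of a small diagram of module categories and linear functors. An example is the category of quasi-coherent sheaves on a small colimit of affine derived schemes. The sum of the projections, each followed by the forgetful functor to $\DD(\one)$, is conservative and linear. Hence $\CC$ is the derived category of a coring.
\end{example}

\begin{example}[Bousfield localization]
For every spectrum $X$, Theorem \ref{thm:recognition} shows that the $\infty$-category of $X$-local spectra is the derived category of a coring in $\Sp^\Sigma$, over a ring spectrum weakly equivalent to the sphere.
\end{example}

\begin{example}[Contractible corings]
Let $B$ be a cofibrant algebra and $X$ a cofibrant left $B$-module. Take $\cS_{aa}=\one$, $\cS_{ba}=X$, $\cS_{ab}=0$ and $\cS_{bb}=B$. The associated coring satisfies
$$C\simeq eCe=eEf\tensor_{B'}fEe=0,$$
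while $\DD(E,C)$ is the localization of $\DD(B)$ at $-\Ltensor_BX$. Thus every coring is derived equivalent to a contractible one. Without a flatness condition, the homotopy type of a coring says nothing about its comodules, which is why homotopy flatness is part of the statement of Theorem \ref{thm:rigid}.
\end{example}

\begin{example}[A category that comes from no coring] \label{ex:non}
The following uses a phenomenon studied by Stevenson \cite{stevenson}. Let $B$ be the ring of locally constant functions from the Cantor set to a field $\kk$. Its localizations at maximal ideals are its residue fields $\kk_x$. Let $\CC$ be the quotient of $\DD(B)$ by the localizing subcategory that they generate.

The ring $B$ has no minimal ideals, so its injective hull has no simple submodules. The injective hull is therefore right orthogonal to all shifts of all the $\kk_x$, and $\CC\neq 0$. On the other hand, a linear functor from $\CC$ to $\DD(\kk)$, or to spectra, has the form $-\Ltensor_BX$ with $\kk_x\Ltensor_BX=0$ for all $x$. All localizations of $H_*(X)$ then vanish, so $X=0$. By Theorem \ref{thm:recognition}, $\CC$ is not the derived category of a coring in $\Ch_\kk$ or in $\Sp^\Sigma$.
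\end{example}

\appendix

\section{Cofibrant algebras and modules} \label{app:cofibrant}
We collect the facts about the projective model structures that are used above. In both of our base categories the unit is cofibrant.

\begin{proposition} \label{prop:cofibrant}
\leavevmode
\begin{enumerate}
\item If $X$ is a cofibrant left $B$-module, then $-\tensor_BX$ is homotopical. Restriction along a weak equivalence of algebras induces an equivalence of derived categories.
\item A cofibrant algebra is cofibrant in $\VV$. If $B$ is cofibrant in $\VV$, then cofibrant $B$-modules are cofibrant in $\VV$, and cofibrant $B$-$A$-bimodules and $A$-$B$-bimodules are cofibrant over $A$.
\item If $S_0$ is an algebra that is cofibrant in $\VV$, then every relative cell complex of algebras $S_0\to S$ is a cofibration of left $S_0$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), see \cite[Theorem 4.3 and \S5]{ss-algebras} and \cite[\S5.4]{hss}. The first assertion of (2) is part of \cite[Theorem 4.1]{ss-algebras}, and the others are checked on generating cofibrations.

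For (3), let $S'\to S''$ be the free extension of algebras along a cofibration $i$ of $\VV$. The filtration in the proof of \cite[Lemma 6.2]{ss-algebras} writes it as a countable composite of pushouts of left $S'$-modules along the maps $S'\tensor(i^{\square n}\tensor S'^{\tensor n})$, where $i^{\square n}$ is the iterated pushout product. If $S'$ is cofibrant as a left $S_0$-module, then it is cofibrant in $\VV$, and these maps are cofibrations of left $S_0$-modules. The claim follows by transfinite induction.
\end{proof}

\section{Linear $\infty$-categories} \label{app:linear}
A linear $\infty$-category is a module over $\DD(\one)$ in presentable $\infty$-categories, and a linear functor is a morphism of such modules. We use the following standard results.

\begin{enumerate}
\item For every coring $(A,C)$ in $\VV$, the category $\VV_A^C$ has a model structure whose cofibrations and weak equivalences are the underlying monomorphisms and weak equivalences; see \cite{hkrs,gkr} and the summary in \cite[\S4]{bh}. It is combinatorial \cite[Theorem 2.23]{bhkkrs}. Tensoring with cofibrant objects of $\VV$ makes $\DD(A,C)$ a linear $\infty$-category, and the forgetful functor to $\DD(A)$ is linear and conservative.

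\item Every algebra in $\DD(\one)$ has a strict model, and so does every bimodule over cofibrant algebras \cite[Theorems 4.1.8.4 and 4.3.3.17]{ha}. Evaluation at $B$ identifies linear functors $\DD(B)\to\CC$ with left $B$-modules in $\CC$ \cite[Theorem 4.8.4.1]{ha}. In particular, linear functors $\DD(B)\to\DD(A)$ are given by bimodules, and coherent $A$-corings are linear comonads on $\DD(A)$.

\item For a coherent coring $\Gamma$, the $\infty$-category $\Comod_\Gamma$ of coalgebras over the comonad $-\Ltensor_A\Gamma$ is linear, being a lax limit of a small diagram of linear $\infty$-categories and linear functors. Its forgetful functor is linear and conservative, with comonad $\Gamma$.
\end{enumerate}

The last lemma is a form of the presentation theorems of Dugger \cite{dugger} and Porta \cite{porta}. We include the reduction to a single generator.

\begin{lemma} \label{lem:presentation}
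Every linear $\infty$-category $\CC$ has a presentation.
\end{lemma}

\begin{proof}
Choose a regular cardinal $\kappa$ with $\CC\simeq\Ind_\kappa(\CC^\kappa)$, where $\CC^\kappa$ consists of the $\kappa$-compact objects. The linear functor $\Ind(\CC^\kappa)\to\CC$ has the inclusion $\Ind_\kappa(\CC^\kappa)\subseteq\Ind(\CC^\kappa)$ as its right adjoint. We may therefore assume that $\CC$ has a set of compact generators $x_i$.

Let $P=\bigoplus_ix_i$, let $B$ be a cofibrant model of $\End(P)$, and let $L=-\Ltensor_BP$. Since $x_i$ is compact, applying $\Hom(x_i,-)$ to the counit at an object $Y$ gives the composition map
$$\Hom(P,Y)\Ltensor_B\Hom(x_i,P)\longrightarrow\Hom(x_i,Y).$$
This is a retract of the corresponding map with $P$ in place of $x_i$, which is an equivalence. Hence the counit is an equivalence, and the right adjoint of $L$ is fully faithful.
\end{proof}

\end{document}
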